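\documentclass[11pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nw}{\mathrm{new}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}

\title[Endomorphism algebras of hypergeometric Jacobians]
{A short proof of the Xue--Yu theorem on endomorphism algebras of
hypergeometric Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

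\begin{abstract}
Let $f$ be a separable cubic over a field of characteristic zero and let
$q$ be a prime power. Xue and Yu determined the possible endomorphism
algebras of the new part of the Jacobian of $y^q=f(x)$. We give a short
proof of their theorem, exceptional cases included, based on linear
algebra and three elementary lemmas about residues. The same proof
applies to all exponents prime to $6$.
\end{abstract}
\maketitle

\section{Introduction}

All curves in this note are smooth and projective, $k$ is a field of
characteristic zero, and $f\in k[x]$ is a cubic with distinct roots. We
put $\zeta_N=e^{2\pi i/N}$, and $\End^0(X)=\End_{\bar k}(X)\otimes\qq$
for an abelian variety $X$ over $k$. For the elliptic curve $y^2=f(x)$,
this algebra is $\qq$ or an imaginary quadratic field. Our subject is the
analogue of this fact for the Jacobians of the curves
\[
  C_{f,N}:\quad y^N=f(x).
\]

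These curves lie in two well-studied families. Over $\cc$ they are the
hypergeometric curves $y^N=x(x-1)(x-\lambda)$, among which de Jong and
Noot \cite{dJN} found infinitely many with CM Jacobian for $N=5$ and
$N=7$. They are also the first members of the family of superelliptic
curves, where $f$ may have any degree $n\geq3$. For prime power exponents
prime to $n$, Zarhin computed the endomorphism algebras of superelliptic
Jacobians when $n\geq5$ and $f$ has symmetric or alternating Galois group
\cite{Z2}. He treated $n=3,4$ under hypotheses on both the Galois group
and the ground field \cite{Z3}.

Up to isogeny, $J(C_{f,N})$ is the product of an old part, which comes
from the curves $C_{f,D}$ with $D$ a proper divisor of $N$, and a new part
$J_{f,N}^\nw$ (Definition~\ref{defn:new}). For $N\geq4$ the new part has
dimension $\varphi(N)$ and carries an action of $\zz[\zeta_N]$. Xue and Yu
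classified its endomorphism algebra for prime power exponents, with no
further hypothesis on $f$ or $k$.

\begin{thm}[{Xue--Yu \cite[Theorem 1.1]{XY}}]\label{thm:main}
Let $q=p^r\geq4$ be a prime power, and put $E=\qq(\zeta_q)$ and
$X=J_{f,q}^\nw$.
\begin{enumerate}
\item If $X$ is absolutely simple, then $\End^0(X)$ is either $E$ or a CM
field of degree $2$ over $E$.
\item If $X$ is not absolutely simple, then $\End^0(X)$ is isomorphic to
\begin{enumerate}
\item[(2a)] $E\oplus E$, for $p\geq5$ and $q\neq5,7$;
\item[(2b)] $E\oplus E$ or $\Mat_2(E)$, for $q=3^r\geq27$;
\item[(2c)] $\Mat_2(E)$, for $q=4,5,9$;
\item[(2d)] $\Mat_3(\qq(\sqrt{-7}))\oplus E$, for $q=7$;
\item[(2e)] $\Mat_2(\qq(\sqrt{-1}))\oplus\Mat_2(\qq(\sqrt{-2}))$, for
$q=8$;
\item[(2f)] $E\oplus E$ or $\Mat_2(\qq(\alpha))\oplus E$, for
$q=2^r\geq16$, where
$\alpha=\zeta_q-\zeta_q^{-1}=2\sqrt{-1}\sin(2\pi/q)$.
\end{enumerate}
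\end{enumerate}
If $p>7$, then
$\End^0(J(C_{f,q}))=\prod_{i=1}^r\End^0(J_{f,p^i}^\nw)$, and this algebra
is commutative.
\end{thm}

We give a short proof of Theorem~\ref{thm:main}. When $p\geq5$, it uses
only that $2$ and $3$ are units modulo $q$, so the following comes at no
extra cost.

\begin{thm}\label{thm:composite}
Let $N>7$ be prime to $6$, and put $E=\qq(\zeta_N)$. If $J_{f,N}^\nw$ is
absolutely simple, then $\End^0(J_{f,N}^\nw)$ is $E$ or a CM field of
degree $2$ over $E$. Otherwise it is isomorphic to $E\oplus E$.
\end{thm}

The simple case of Theorem~\ref{thm:composite} already follows from
\cite[Section 3]{XY}. The non-simple case is treated there for prime
powers only.

\begin{rem}[Comparison with the original proof]
The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in \cite{XY}. Its longest part determines, for CM types containing all
units below $q/3$, which multipliers can carry one such type to another.
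This takes three separate inductions on shrinking intervals, for $p\geq5$,
$p=3$ and $p=2$ \cite[Lemmas 5.6, 5.14, 5.19]{XY}. We need none of them.
For $p\geq5$, each unwanted multiplier is excluded by a single residue of
the form $2^i3^j$. For $p=2,3$, we do not list the multipliers at all.
Stabilizers are controlled through their elements of order $p$, and the
one remaining question, for $p=2$, is settled by a sign.

The algebraic part is also shorter. In \cite{XY} the cases are divided
according to the centralizer of $E$ in $\End^0(X)$. When it is a field,
the argument goes through a theorem of Zarhin on the center, the Galois
theory of CM subfields, and the nonvanishing of generalized Bernoulli
numbers (or an earlier lemma of Xue if $p=3$). We ask only whether $X$ has
a nonzero proper abelian subvariety stable under $\zz[\zeta_q]$. If it has
none, the argument of Schur's lemma gives both alternatives in (1) at
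once.
\end{rem}

\begin{rem}[Borrowed ideas]
Controlling $\End^0(X)$ by the eigenvalue multiplicities on $\Lie(X)$ is
the method of Zarhin \cite[Theorem 2.3]{Z1}, \cite[Theorem 4.2]{Z3}. The
reduction of the non-simple case to a pair of CM types is that of Xue and
Yu. For prime powers, the statements in Section~\ref{sec:arith} are
essentially theirs too, as is the idea of testing a multiplier $s$ on a
multiple of $s$ just below $q$. The first half of the proof of
Lemma~\ref{lem:translate} is a variant of \cite[Lemma 5.9]{XY}, and the
second half imitates Gauss's lemma on quadratic residues. The
decomposition \eqref{eq:semilinear} is familiar from crossed products and
from Ribet's work on inner twists \cite{Ri}.
\end{rem}

Section~\ref{sec:curve} defines the new part and computes its
multiplicities. Section~\ref{sec:av} proves both theorems, using three
lemmas on residues whose proofs, independent of the rest, are deferred to
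Section~\ref{sec:arith}. No result of \cite{XY} or of Zarhin is assumed.
We do assume the basic theory of Jacobians and complex abelian varieties,
including Poincar\'e reducibility and the fact that the center of the
endomorphism algebra of a simple abelian variety is a totally real field
or a CM field \cite[Sections 1, 19, 21]{Mu}.

\section{The superelliptic curve and the new part of its Jacobian}
\label{sec:curve}

\begin{sect}\label{sect:notation}
From now on $N\geq4$ is prime to $6$, or a power of $2$, or a power of
$3$. This covers both theorems. Put $\zeta=\zeta_N$, $E=\qq(\zeta)$ and
$G=(\zz/N\zz)^\times$. We identify $G$ with $\Gal(E/\qq)$ by
$\sigma_s(\zeta)=\zeta^s$, and represent its elements by integers between
$0$ and $N$. Let
\[
  A=\{a\in G\mid a<N/3\},\qquad B=\{a\in G\mid N/3<a<2N/3\}.
\]
Since $N\nmid3$, no element of $G$ equals $N/3$ or $2N/3$. Thus
$G=A\sqcup B\sqcup(-A)$, and $1\in A$.
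\end{sect}

\begin{defn}\label{defn:new}
For $D\mid N$, let $\pi_D\colon C_{f,N}\to C_{f,D}$ be the map
$(x,y)\mapsto(x,y^{N/D})$. As in \cite{XY}, $J_{f,N}^\old$ is the sum of
the subvarieties $\pi_D^*J(C_{f,D})$ over the proper divisors $D$ of $N$,
and $J_{f,N}^\nw$ is the complementary abelian subvariety determined by
the canonical polarization of $J(C_{f,N})$.
\end{defn}

\begin{sect}
These varieties are defined over the field generated by the coefficients
of $f$, whose algebraic closure embeds in $\cc$. Endomorphism algebras and
simplicity are unchanged by extensions of algebraically closed fields, so
we take $k=\cc$. Let $\delta$ denote the automorphism
$(x,y)\mapsto(x,\zeta y)$ of $C_{f,N}$, and also the automorphism of the
Jacobian that it induces by push-forward. It preserves the old part and
the polarization, and hence the new part.
\end{sect}

The next computation is classical; compare \cite{To,Z3}.

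\begin{prop}\label{prop:type}
The eigenvalues of $\delta$ on $\Lie(J_{f,N}^\nw)$ are primitive $N$-th
roots of unity. For $a\in G$, the multiplicity of $\zeta^a$ is
\begin{equation}\label{eq:h}
  h(a)=
  \begin{cases}
    2&\text{if } a\in A,\\
    1&\text{if } a\in B,\\
    0&\text{if } a\in -A.
  \end{cases}
\end{equation}
\end{prop}

\begin{proof}
The map $\pi_D$ is the quotient by $\langle\delta^D\rangle$, so the Lie
algebra of $\pi_D^*J(C_{f,D})$ is the subspace of $\Lie(J(C_{f,N}))$ fixed
by $\delta^D$. Hence $\Lie(J_{f,N}^\old)$ is the sum of the eigenspaces
whose eigenvalue is not a primitive $N$-th root of unity, and its
$\delta$-stable complement $\Lie(J_{f,N}^\nw)$ is the sum of the others.

Since $\Lie(J(C_{f,N}))$ is dual to the space of holomorphic
differentials, it remains to count those satisfying
$\delta^*\omega=\zeta^a\omega$. The nonzero rational differentials with
this property are
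\[
  \omega=g(x)\,dx/y^{N-a},\qquad g\in\cc(x)^\times.
\]
Above a root $c$ of $f$, the order of $\omega$ is $N\ord_c(g)+a-1$. Above
any other $c\in\cc$, it is $\ord_c(g)$. So $\omega$ is regular on the
affine curve exactly when $g$ is a polynomial. At a point above
$x=\infty$ with ramification index $e$, the orders of $x$, $y$, $dx$ are
$-e$, $-3e/N$, $-e-1$, and the order of $\omega$ is
\[
  e\,(2-3a/N-\deg g)-1 .
\]
This integer is nonnegative exactly when $\deg g<2-3a/N$, which gives
\eqref{eq:h}.
\end{proof}

\section{Complex abelian varieties with a cyclotomic action}\label{sec:av}

In this section a \emph{pair} $(X,\delta)$ is a nonzero complex abelian
variety with an automorphism annihilated by the $N$-th cyclotomic
polynomial. Then $E$ embeds in $\End^0(X)$ by $\zeta\mapsto\delta$, and
$H_1(X,\qq)$ is an $E$-vector space. We call its dimension
$2\dim X/\varphi(N)$ the \emph{rank} of the pair. The pair has
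\emph{type $h$} if the multiplicities of $\delta$ on $\Lie(X)$ are given
by \eqref{eq:h}. In that case $\dim X=2\abs A+\abs B=\varphi(N)$, so the
rank is $2$. By Proposition~\ref{prop:type}, $(J_{f,N}^\nw,\delta)$ is a
pair of type $h$.

\begin{sect}\label{sect:semilinear}
Let $(X,\delta)$ and $(X',\delta')$ be pairs. Composition on the left
makes $\Hom^0(X,X')=\Hom(X,X')\otimes\qq$ an $E$-vector space. The
$E$-linear operator $u\mapsto u\delta$ is annihilated by the cyclotomic
polynomial, whose roots $\zeta^s$ ($s\in G$) are distinct and lie in $E$.
It is therefore diagonalizable:
\begin{equation}\label{eq:semilinear}
  \Hom^0(X,X')=\bigoplus_{s\in G}M_s,\qquad
  M_s=\{u\mid u\delta=(\delta')^su\}.
\end{equation}
On Lie algebras and on complex homology, an element of $M_s$ maps the
$\zeta^{sa}$-eigenspace of $\delta$ into the $\zeta^a$-eigenspace of
$\delta'$.
\end{sect}

A \emph{CM type} is a subset $\Phi\subset G$ with $G=\Phi\sqcup(-\Phi)$.
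The following lemma is due to Shimura and Taniyama \cite[Chapter II]{Sh}.
We include the proof, as it is immediate from \eqref{eq:semilinear}.

\begin{lem}\label{lem:ST}
Let $(Y,\delta)$ be a pair of rank $1$, and let $\Phi$ be the set of
$a\in G$ such that $\zeta^a$ is an eigenvalue of $\delta$ on $\Lie(Y)$.
These eigenvalues are simple, and $\Phi$ is a CM type. Moreover:
\begin{enumerate}
\item[(i)] $\End^0(Y)\cong\Mat_{\abs K}(E^K)$, where
$K=\{s\in G\mid s\Phi=\Phi\}$ and $E^K$ is its fixed field.
\item[(ii)] Let $(Y',\delta')$ be a pair of rank $1$ with CM type $\Phi'$.
If $\Phi=s\Phi'$ for some $s\in G$, then $Y$ and $Y'$ are isogenous.
Otherwise $\Hom^0(Y,Y')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $H_1(Y,\qq)$ and $H_1(Y',\qq)$ with $E$. Then $E\otimes_\qq\cc$
is a direct sum of lines $\ell_a$ ($a\in G$), where $\delta$ acts on
$\ell_a$ by $\zeta^a$, and $\overline{\ell_a}=\ell_{-a}$. The Hodge
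subspace $H^{-1,0}(Y)\cong\Lie(Y)$ is $\bigoplus_{a\in\Phi}\ell_a$. It is
complementary to its conjugate, so $\Phi$ is a CM type.

Now $\Hom^0(Y,Y')$ consists of the $\qq$-linear maps $E\to E$ that send
$H^{-1,0}(Y)$ into $H^{-1,0}(Y')$. The $\qq$-linear maps with
$u\delta=(\delta')^su$ are the $c\sigma_s$ with $c\in E$. For $c\neq0$,
such a map is bijective and sends $\ell_{sa}$ onto $\ell_a$. Hence
$M_s=E\sigma_s$ if $\Phi=s\Phi'$, and $M_s=0$ otherwise. This proves (ii).
It also shows that $\End^0(Y)=\bigoplus_{s\in K}E\sigma_s$ lies in
$\End_{E^K}(E)\cong\Mat_{\abs K}(E^K)$. Both algebras have dimension
$\abs K^2$ over $E^K$, and (i) follows.
\end{proof}

\begin{prop}\label{prop:simple}
Let $(X,\delta)$ be a pair of type $h$ whose only $\delta$-stable abelian
subvarieties are $0$ and $X$. Then $X$ is simple, and $\End^0(X)$ is $E$
or a CM field of degree $2$ over $E$.
\end{prop}

\begin{proof}
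Apply \eqref{eq:semilinear} to $R=\End^0(X)$. Let $0\neq u\in M_s$, scaled
so that $u\in\End(X)$. The image $u(X)$ is stable under $\delta^s$, and so
under $\delta$. Thus $u(X)=X$, and $u$ is an isogeny. It permutes the
eigenspaces in $\Lie(X)$ as described in \ref{sect:semilinear}, whence
$h(sa)=h(a)$ for all $a$. In particular $sA=A$, and
Lemma~\ref{lem:subgroup} gives $s=1$.

So $R=M_1$ is a division algebra with $E$ in its center, and $X$ is
simple. As $H_1(X,\qq)$ is a vector space over $R$ and has dimension $2$
over $E$, we get $\dim_ER\leq2$. Hence $R$ is a field. It contains $E$, so
it is not totally real, and is therefore a CM field.
\end{proof}

\begin{prop}\label{prop:split}
Let $(X,\delta)$ be a pair of type $h$ with a $\delta$-stable abelian
subvariety $Y_1\neq0,X$. If $N>7$ is prime to $6$, then
$\End^0(X)\cong E\oplus E$. For the other values of $N$, the algebra
$\End^0(X)$ is as in \textup{(2b)--(2f)} of Theorem~\ref{thm:main}, with
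$q=N$.
\end{prop}

\begin{proof}
Put $Y_2=X/Y_1$. Then $X$ is isogenous to $Y_1\times Y_2$, and $\delta$
makes each $Y_i$ a pair, necessarily of rank $1$. Let $\Phi_i$ be its CM
type and $K_i$ the stabilizer of $\Phi_i$ in $G$. Since
$\Lie(Y_2)=\Lie(X)/\Lie(Y_1)$, the indicator functions of $\Phi_1$ and
$\Phi_2$ add up to $h$. Therefore
\begin{equation}\label{eq:types}
  \Phi_1=A\sqcup T,\qquad \Phi_2=A\sqcup(-T),\qquad
  \text{where } B=T\sqcup(-T).
\end{equation}
For $N\leq9$ we have $\abs B\leq2$, so \eqref{eq:types} determines the two
types up to order. For every $N$, the set $K_iA\subseteq\Phi_i$ is
disjoint from $-A$, so Lemma~\ref{lem:subgroup} applies to $K_i$ whenever
$K_i$ is nontrivial.

\emph{Case 1: $N$ is neither $7$ nor of the form $2^r\geq8$.} Both $K_i$
are trivial by Lemma~\ref{lem:subgroup}. By Lemma~\ref{lem:ST}, both $Y_i$
are simple with endomorphism algebra $E$, and $\End^0(X)$ is $\Mat_2(E)$
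or $E\oplus E$ according as $\Phi_2$ is or is not of the form $s\Phi_1$.
This gives (2b). If $N>7$ is prime to $6$, Lemma~\ref{lem:translate}
leaves only $E\oplus E$. For $N=4$ the two types coincide, and for $N=5$
and $N=9$ they are related by
\[
  2\cdot\{1,3\}=\{1,2\}\qquad\text{and}\qquad
  2\cdot\{1,2,5\}=\{1,2,4\}
\]
respectively. This gives (2c).

\emph{Case 2: $N=7$ or $N=2^r\geq8$.} By Lemmas~\ref{lem:ST} and
\ref{lem:translate},
\[
  \End^0(X)\cong\Mat_{\abs{K_1}}(E^{K_1})\oplus\Mat_{\abs{K_2}}(E^{K_2}).
\]
Since $1\in\Phi_i$, we have $K_1\cap K_2\subseteq\Phi_1\cap\Phi_2=A$. So
by Lemma~\ref{lem:subgroup}, $K_1$ and $K_2$ are not the same nontrivial
group. Unless $N=8$, that lemma allows only one nontrivial group, so one
of the $K_i$ is trivial.

For $N=7$, one of the types is the subgroup $\{1,2,4\}$. It is its own
stabilizer and has fixed field $\qq(\sqrt{-7})$, which gives (2d). For
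$N=8$, the types are the subgroups $\{1,5\}$ and $\{1,3\}$, with fixed
fields $\qq(\sqrt{-1})$ and $\qq(\sqrt{-2})$, which gives (2e). For
$N\geq16$, a nontrivial $K_i$ equals $\{1,N/2-1\}$. Its generator sends
$\zeta$ to $-\zeta^{-1}$ and so fixes $\alpha=\zeta-\zeta^{-1}$. As
$\zeta^2-\alpha\zeta-1=0$, the fixed field is $\qq(\alpha)$, which gives
(2f).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:composite}]
Exactly one of Propositions~\ref{prop:simple} and \ref{prop:split} applies
to $(J_{f,N}^\nw,\delta)$. The variety is simple in the first case and not
in the second. This proves everything except the last sentence of
Theorem~\ref{thm:main}.

We prove the product formula for every odd $p$, by induction on $r$. For
$r=1$ there is nothing to show. For $r\geq2$, the old part of $J(C_{f,q})$
is $\pi_{q/p}^*J(C_{f,q/p})$, so $J(C_{f,q})$ is isogenous to
$J(C_{f,q/p})\times J_{f,q}^\nw$. By Proposition~\ref{prop:simple} and
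Case 1 above, every simple factor of $J_{f,q}^\nw$ has dimension at least
$\varphi(q)/2\geq q/p$. The curve $C_{f,q/p}$ is a cover of the line of
degree $q/p$ with at most four branch points, so its genus is less than
$q/p$ by the Riemann--Hurwitz formula. The two factors thus have no simple
isogeny factor in common, and
\[
  \End^0(J(C_{f,q}))=\End^0(J(C_{f,q/p}))\times\End^0(J_{f,q}^\nw).
\]
This completes the induction. For $p>7$ only (1) and (2a) occur, so the
product is commutative.
\end{proof}

\section{Arithmetic lemmas}\label{sec:arith}

We keep the notation and the hypothesis on $N$ from \ref{sect:notation}.
Call $s\in G$ \emph{admissible} if $sA\cap(-A)=\emptyset$.

\begin{lem}\label{lem:admissible}
If $N$ is prime to $6$, then every admissible $s$ is one of $1$, $2$ and
$2^{-1}=(N+1)/2$.
\end{lem}

\begin{proof}
For any other $s$ we find $a\in A$ with $as\in-A$. Note that all integers
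$2^i3^j$ are units modulo $N$.

Suppose that $3\leq s<N/2$. In the sequence $2,3,4,6,8,12,\dots$ of the
numbers $2\cdot2^i$ and $3\cdot2^i$, each term is at most $3/2$ times the
preceding one. Let $a$ be the last term with $as<N$. Then
$2N/3\leq as<N$ and $a<N/s\leq N/3$.

Otherwise $s=(N+m)/2$ with $3\leq m<N$. Let $a$ be the last of
$1,3,9,\dots$ with $am<N$. Then $N/3\leq am<N$ and $a<N/m\leq N/3$. Since
$a$ is odd, $as$ is congruent modulo $N$ to $(N+am)/2$, which lies in
$[2N/3,N)$.
\end{proof}

\begin{lem}\label{lem:subgroup}
Let $K$ be a nontrivial subgroup of $G$ with $KA\cap(-A)=\emptyset$. Then
one of the following holds:
\begin{itemize}
\item $N=7$ and $K=\{1,2,4\}$;
\item $N=8$ and $K=\{1,5\}$;
\item $N=2^r\geq8$ and $K=\{1,N/2-1\}$.
\end{itemize}
In each case $K\not\subseteq A$. Consequently $sA=A$ only for $s=1$.
\end{lem}

\begin{proof}
Every element of $K$ is admissible. As $1\in A$, the group $K$ is disjoint
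from $-A$, and in particular $-1\notin K$.

If $N$ is prime to $6$, then $K\subseteq\{1,2,2^{-1}\}$ by
Lemma~\ref{lem:admissible}. So $K$ contains $2$, and hence $4$. Thus $4$
is congruent to $1$, $2$ or $2^{-1}$, which forces $N=7$ and
$K=\{1,2,4\}$.

If $N=3^r$, then $G$ is cyclic of order $2\cdot3^{r-1}$. Since
$-1\notin K$, the order of $K$ is a power of $3$. So $K$ contains the
subgroup $\{1,1+N/3,1+2N/3\}$ of order $3$. This is impossible, as
$1+2N/3\in-A$.

Let $N=2^r$. For $N=4$ and $N=8$, the condition $-1\notin K$ already gives
the result. For $N\geq16$, the element $N/2+1$ is not admissible, since it
sends $N/4+1\in A$ to $3N/4+1\in-A$. It is the only involution of the
cyclic $2$-group $U=\{a\in G\mid a\equiv1\bmod4\}$, so $K\cap U=\{1\}$. As
$U$ has index $2$, the group $K$ has order $2$. Of the three involutions
$-1$ and $N/2\pm1$ of $G$, only $N/2-1$ is left to generate it.

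Each listed group has an element greater than $N/3$. The stabilizer of $A$
consists of admissible elements and is contained in $A$, because $1\in A$.
It is therefore trivial.
\end{proof}

\begin{lem}\label{lem:translate}
Let $\Phi_1$ and $\Phi_2$ be as in \eqref{eq:types}. If $N\geq7$ and
$3\nmid N$, then $\Phi_2\neq s\Phi_1$ for all $s\in G$.
\end{lem}

\begin{proof}
Suppose that $\Phi_2=s\Phi_1$. Then $sA\subseteq\Phi_2$, so $s$ is
admissible.

First let $N$ be prime to $6$. If $N\equiv3\pmod4$, put $a=(N+1)/4$.
Otherwise $N\geq13$, and we put $a=(N+3)/4$. Then $4a$ equals $1$ or $3$
in $G$, and in both cases
\[
  a\in A,\qquad 2a\in B,\qquad 4a\in A.
\]
In particular $B\neq\emptyset$, so $\Phi_1\neq\Phi_2$ and $s\neq1$. By
Lemma~\ref{lem:admissible}, we may assume that $s=2$, after exchanging the
two types if necessary. Now $a\in\Phi_1$ gives $2a\in\Phi_2$, while
$4a\in\Phi_2$ gives $2a\in\Phi_1$. Hence $2a\in\Phi_1\cap\Phi_2=A$, a
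contradiction.

Now let $N=2^r\geq8$. Taking the product of all elements on each side of
$s\Phi_1=\Phi_2$ and cancelling, we obtain
\[
  s^{N/4}=(-1)^{\abs T}\quad\text{in } G.
\]
The left side is $1$, since $G$ is a noncyclic $2$-group of order $N/2$.
So $\abs T$ is even, and so is $n=\abs A=N/4-\abs T$. But
$A=\{1,3,\dots,2n-1\}$, so that $2n-1<N/3<2n+1$, that is,
$\abs{N/2-3n}<3/2$. Both $N/2$ and $3n$ are even, so they are equal. This
contradicts $3\nmid N$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{dJN}
J.~de Jong and R.~Noot, \emph{Jacobians with complex multiplication},
Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89,
Birkh\"auser, 1991, 177--192.

\bibitem{Mu}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Ri}
K.~A. Ribet, \emph{Twists of modular forms and endomorphisms of abelian
varieties}, Math. Ann. \textbf{253} (1980), 43--62.

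\bibitem{Sh}
G.~Shimura, \emph{Abelian varieties with complex multiplication and
modular functions}, Princeton University Press, 1998.

\bibitem{To}
C.~Towse, \emph{Weierstrass points on cyclic covers of the projective
line}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3355--3378.

\bibitem{XY}
J.~Xue and C.-F. Yu, \emph{Endomorphism algebras of factors of certain
hypergeometric Jacobians}, Trans. Amer. Math. Soc. \textbf{367} (2015),
8071--8106. Our citations and comparisons refer to the version
arXiv:1304.6202.

\bibitem{Z1}
Yu.~G. Zarhin, \emph{The endomorphism rings of Jacobians of cyclic covers
of the projective line}, Math. Proc. Cambridge Philos. Soc. \textbf{136}
(2004), 257--267.

\bibitem{Z2}
Yu.~G. Zarhin, \emph{Endomorphism algebras of superelliptic Jacobians},
Geometric methods in algebra and number theory, Progr. Math. 235,
Birkh\"auser, 2005, 339--362.

\bibitem{Z3}
Yu.~G. Zarhin, \emph{Superelliptic Jacobians}, Diophantine geometry, CRM
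Series 4, Edizioni della Normale, Pisa, 2007, 363--390;
arXiv:math/0601072.

\end{thebibliography}

\end{document}
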